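\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Threefolds of Picard number two]{A short proof that rationally connected threefolds of Picard number two with int-amplified endomorphisms are toric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
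Chen, Meng and Zhong showed that, among smooth rationally connected projective threefolds of Picard number two, the toric ones are exactly those with an int-amplified endomorphism. We give a short proof of their theorem, based on the trace map and the Riemann--Roch formula for the tangent bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field is algebraically closed and has characteristic zero.

A surjective endomorphism $f$ of a normal projective variety $X$ is \emph{int-amplified} if $f^*L-L$ is ample for some ample Cartier divisor $L$. By \cite[Theorem 1.1]{Men20}, this is the same as asking that all eigenvalues of $f^*$ on $\N^1(X)$ have modulus greater than one. Every projective toric variety has such an endomorphism. Fakhruddin \cite[Question 4.4]{Fak03} asked about the converse for polarized endomorphisms, and Meng and Zhong posed it in the following form.

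\begin{question}[{\cite[Question 1.2]{MZg23}}]\label{que}
Must a smooth rationally connected projective variety with an int-amplified endomorphism be toric?
\end{question}

The answer is yes for surfaces \cite{Nak02}, for threefolds of Picard number one \cite{ARV99,HM03}, for Fano threefolds \cite{MZZ22}, and for Galois endomorphisms \cite{JL26}. Kawakami and Totaro \cite{KT25} showed that an int-amplified endomorphism forces Bott vanishing. Combining this method with classification tables, Totaro \cite{Tot23} reproved the case of Fano threefolds, and Sarkar \cite{Sar25} settled weak Fano threefolds of Picard number two.

Chen, Meng and Zhong treated threefolds of Picard number two with no hypothesis on $-K_X$. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.3]{CMZ25}}]\label{thm: main}
Let $X$ be a smooth rationally connected projective threefold with $\rho(X)=2$. Then $X$ has an int-amplified endomorphism if and only if $X$ is toric.
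\end{theorem}

\begin{proof}
If $X$ is toric, squaring on the torus extends to an endomorphism which acts on $\N^1(X)$ as multiplication by $2$. Conversely, $K_X$ is not nef, so there is a contraction $\pi\colon X\to Y$ of a $K_X$-negative extremal ray. Given an int-amplified endomorphism, $X$ is toric by
\begin{itemize}
\item Theorem \ref{thm: surface} when $Y$ is a surface,
\item Theorem \ref{thm: curve} when $Y$ is a curve,
\item Theorem \ref{thm: bir} when $\pi$ is birational.\qedhere
\end{itemize}
\end{proof}

\noindent\textbf{Main simplifications.}
Most of \cite{CMZ25} is devoted to del Pezzo fibrations and to threefolds with two birational contractions. Three observations shorten these cases.

First, the trace of functions shows that a totally invariant divisor cuts a totally invariant subvariety in a generically reduced scheme (Corollary \ref{cor: reduced}). This replaces the arguments with log canonical pairs, including the canonical bundle formula and the log Calabi--Yau pairs built on the graph of a flip in \cite[Section 8.1]{CMZ25}. It also excludes at once all del Pezzo fibrations whose fibres contain $(-1)$-curves.

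Second, Bott vanishing applied to a Koszul complex shows that a quadric fibration has no singular fibre. This replaces \cite[Sections 5 and 6.1]{CMZ25}.

Third, if $\pi$ contracts a divisor to a singular point, then Bott vanishing on $X$ and on $Y$ gives $(-K_X)^3\ge 32$, whether or not $-K_X$ is nef. For a non-toric $X$, the second extremal ray gives $(-K_X)^3\le 8$.

The main results we quote are Theorems \ref{thm: Mori}--\ref{thm: quoted}. Apart from Bott vanishing, which is itself a short trace argument, these or close variants are already inputs of \cite{CMZ25}. We no longer need the Fano case \cite{MZZ22}, the classification of surfaces with endomorphisms, the linearity of totally invariant surfaces in $\PP^3$, the density of periodic points, or the characterization of toric pairs in \cite{MZg23}.

\medskip
\noindent\textbf{Borrowed ideas.}
No statement of \cite{CMZ25} is assumed, but we keep several steps of its strategy: the treatment of conic bundles, the Stein factorization of a horizontal invariant divisor, the bound $E\cdot C\le 2$ with its consequence $K_X\cdot C=0$, and the passage to the flop. The inequality $\chi(T_X)\ge0$ was used for smooth Fano threefolds in \cite{AWZ23,KT25}. Sarkar \cite{Sar25}, following \cite{Tot23}, computes Euler characteristics of twisted $2$-forms on quadric bundles and on weak Fano threefolds. Other sources are named where they are used.

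\section{Preliminary}

By the Lefschetz principle we work over $\mathbb{C}$. We follow the terminology of \cite{KM98}. Intersections and fibres carry their scheme structure.

Let $f$ be a surjective, hence finite, endomorphism of a normal projective variety. A closed subset $W$ is \emph{totally invariant} if $f^{-1}(W)=W$ as sets. It suffices that $f^{-1}(W)\subseteq W$, because the chain $f^{-k}(W)$ stabilizes. In that case $f$ permutes the irreducible components of $W$, and each of them is totally invariant after $f$ is replaced by an iterate.

\subsection{Extremal contractions and other known results}

\begin{theorem}[{\cite[Theorems 3.3, 3.5 and Corollary 3.4]{Mor82}}]\label{thm: Mori}
Let $X$ be a smooth rationally connected projective threefold with $\rho(X)=2$. The contraction $\pi\colon X\to Y$ of a $K_X$-negative extremal ray has one of the following types.
\begin{itemize}
\item \textup{[C]} $Y\cong\PP^2$ and $\pi$ is a conic bundle. Its discriminant $\Delta$ is empty or a curve with at most nodes. The fibre is a pair of distinct lines over a smooth point of $\Delta$, and a double line over a node \textup{(\cite[Proposition 1.2]{Bea77})}.
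\item \textup{[D]} $Y\cong\PP^1$, all fibres are irreducible and reduced, and the smooth fibres are del Pezzo surfaces. If these are planes, $\pi$ is a $\PP^2$-bundle. If they are $\PP^1\times\PP^1$, then $X$ is a family of quadrics in a $\PP^3$-bundle over $Y$.
\item \textup{[E1, E2]} $Y$ is smooth and $\pi$ blows up a smooth curve or a point.
\item \textup{[E3, E4]} $\pi$ blows up the unique singular point of $Y$, which is Gorenstein. The exceptional divisor $E$ is an irreducible quadric, $\OO_E(E)=\OO_E(-1)$, and $K_X=\pi^*K_Y+E$.
\item \textup{[E5]} $\pi$ blows up the unique singular point of $Y$. The exceptional divisor is $E\cong\PP^2$, $\OO_E(E)=\OO_E(-2)$, and $K_X=\pi^*K_Y+\frac12E$.
\end{itemize}
In types \textup{E1--E5}, $Y$ is a terminal Fano threefold with $\rho(Y)=1$.
\end{theorem}

\begin{theorem}[{Bott vanishing, \cite[Theorem C]{KT25}}]\label{thm: Bott}
Let $V$ be a normal projective variety with an int-amplified endomorphism, and let $A$ be an ample Weil divisor. Then $H^i(V,(\Omega^j_V\otimes\OO_V(A))^{**})=0$ for all $i>0$ and $j\ge0$.
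\end{theorem}

If moreover $V$ is smooth, $\pi\colon V\to Y$ is a morphism to a projective variety, and $A$ is only $\pi$-ample, then
\begin{equation}\label{eq: relBott}
R^i\pi_*\Omega^j_V(A)=0\qquad(i>0,\ j\ge0).
\end{equation}
Indeed, for $H$ sufficiently ample on $Y$, the twist of this sheaf by $H$ is globally generated, and its space of sections is $H^i(V,\Omega^j_V(A+\pi^*H))=0$.

The next four results are used only in Section \ref{S: bir}.

\begin{theorem}\label{thm: quoted}\leavevmode
\begin{enumerate}
\item \textup{(\cite{ARV99,HM03}; also \cite[Theorem A]{KT25})} A smooth Fano threefold of Picard number one with an endomorphism of degree greater than one is $\PP^3$.
\item \textup{(\cite[Corollary 1.4]{Yos21})} If $X$ is smooth, projective and rationally connected and has an int-amplified endomorphism, then there is a klt pair $(X,\Theta)$, with $\Theta\ge0$, such that $-(K_X+\Theta)$ is ample.
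\item \textup{(\cite[Theorem 1.1]{JR06})} If $Y$ is a Gorenstein canonical Fano threefold with $(-K_Y)^3>22$, then $|-K_Y|$ has no base points.
\item \textup{(\cite[Theorem 2.4]{Kol89}, \cite[Theorems 6.14, 6.15]{KM98})} Let $\tau\colon X\to Z$ be a small $K_X$-trivial extremal contraction of a smooth projective threefold, and let $E$ be a $\tau$-ample divisor. There is a unique small projective birational morphism $\tau^+\colon X^+\to Z$, with $X^+$ normal, such that the strict transform of $-E$ is $\tau^+$-ample. This flop $X^+$ is smooth.
\end{enumerate}
\end{theorem}

\subsection{Traces and totally invariant subvarieties}

The next lemma and its corollary imitate the fact that compatibly Frobenius split subvarieties have reduced intersection \cite[Proposition 1.2.1]{BK05}. The same trace computation is used in \cite[Section 3]{MY26} to descend normality.

\begin{lemma}\label{lem: trace}
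Let $f$ be a surjective endomorphism of a smooth projective variety $X$. Let $V,W\subseteq X$ be reduced closed subschemes with reduced preimages $V',W'$. Then for every scheme point $x\in V'\cap W'$, the map
\[
f^*\colon\OO_{V\cap W,f(x)}\longrightarrow\OO_{V'\cap W',x}
\]
is injective.
\end{lemma}

\begin{proof}
Since $f$ is finite and flat, $B=\widehat{\OO}_{X,x}$ is free of some rank $r>0$ over $A=\widehat{\OO}_{X,f(x)}$. Let $I,J\subseteq A$ be the ideals of $V,W$, and $I',J'\subseteq B$ those of $V',W'$. An element of $I'$ acts nilpotently on the free $A/I$-module $B/IB$, and $A/I$ is reduced. Hence $\Tr_{B/A}(I')\subseteq I$, and likewise $\Tr_{B/A}(J')\subseteq J$. So $f^*s\in I'+J'$ implies $s=\frac1r\Tr_{B/A}(f^*s)\in I+J$.
\end{proof}

\begin{corollary}\label{cor: reduced}
Let $f$ be an int-amplified endomorphism of a smooth projective variety. Let $D$ be a prime divisor and $V\not\subseteq D$ an irreducible subvariety, both totally invariant. Then at each generic point $\eta$ of $D\cap V$, a local equation $t$ of $D$ generates the maximal ideal of $\OO_{V,\eta}$. In particular, $D\cap V$ is generically reduced.
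\end{corollary}

\begin{proof}
After iteration $f(\eta)=\eta$. We have $f^*D=qD$, and $q>1$ because $q$ is an eigenvalue of $f^*$. The local domain $(A,\mathfrak m)=\OO_{V,\eta}$ has dimension one, and its normalization $\bar A$ is finite over it. So there is an $N$ with $\mathfrak m^N\subseteq tA$ and $t^N\bar A\subseteq tA$. After further iteration $q\ge N^2$.

Let $s\in\mathfrak m$. Then $(f^*s)^N\in t^qA\subseteq t^{N^2}A$, so $f^*s/t^N$ is integral over $A$. Thus $f^*s\in t^N\bar A\subseteq tA$, and Lemma \ref{lem: trace} gives $s\in tA$.
\end{proof}

The following is a special case of the linearity theorem of Luo and Meng \cite{LM26}. We give the argument of Matsuzawa and Yoshikawa \cite{MY26}, which for nodal curves needs no Du Bois complexes.

\begin{lemma}\label{lem: line}
Let $g$ be an endomorphism of $\PP^n$ with $g^*\OO(1)=\OO(q)$ and $q>1$. Then a totally invariant irreducible curve $\Gamma$ with at most nodes is a line.
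\end{lemma}

\begin{proof}
Let $\nu\colon\widetilde\Gamma\to\Gamma$ be the normalization. Since $\Gamma$ is nodal, restriction of forms gives an exact sequence
\[
0\longrightarrow\mathcal K\longrightarrow\Omega^1_{\PP^n}\longrightarrow\nu_*\omega_{\widetilde\Gamma}\longrightarrow0.
\]
Pullback by $g$ preserves $\mathcal K$. So does the trace $\Tr\colon g_*\Omega^1_{\PP^n}\to\Omega^1_{\PP^n}$. To see this, let $p\colon W\to\PP^n$ be a resolution of the Galois closure of $g$, with its $\deg g$ factorizations $p=g\circ p_i$. Then $p^*\Tr(\alpha)=\sum_ip_i^*\alpha$. Choose a curve $\Gamma'\subseteq W$ with $p(\Gamma')=\Gamma$. Total invariance gives $p_i(\Gamma')=\Gamma$ for all $i$. So if $\alpha$ restricts to zero on $\Gamma$, then $p^*\Tr(\alpha)$ restricts to zero on $\Gamma'$, and $\Tr(\alpha)$ restricts to zero on $\Gamma$, all restrictions being taken at the generic points.

As $\Tr\circ g^*=\deg g$, the sheaf $\mathcal K$ is a direct summand of $g_*\mathcal K$. Therefore
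\[
h^1(\mathcal K(1))\le h^1(\mathcal K(q))\le h^1(\mathcal K(q^2))\le\cdots,
\]
and $h^1(\mathcal K(1))=0$ by Serre vanishing. Since $h^0(\Omega^1_{\PP^n}(1))=0$, we get
$0=h^0(\omega_{\widetilde\Gamma}(1))=\deg\Gamma+\operatorname{genus}(\widetilde\Gamma)-1$.
\end{proof}

\subsection{Negative curves}

We recall an observation of Nakayama \cite{Nak02}.

\begin{lemma}\label{lem: negative}
Let $h\colon S\to S'$ be a finite surjective morphism of smooth projective surfaces with $\rho(S)=\rho(S')$. If $C\subseteq S$ is an irreducible curve with $C^2<0$, then $h(C)^2<0$ and $h^{-1}(h(C))=C$.
\end{lemma}

\begin{proof}
We have $h_*h^*=\deg h$ on $\N^1(S')$, so $h^*h_*=\deg h$ on $\N^1(S)$ because the dimensions agree. Thus $h^*h_*C\equiv(\deg h)C$, which gives $h(C)^2<0$. Write $h^*h_*C=aC+D$, where $D$ is effective and does not contain $C$. Then $D\equiv bC$ for some $b$, and $D\cdot C\ge0$ forces $b\le0$. So $D=0$.
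\end{proof}

\section{Framework of the proof}

\begin{notation}\label{not}
From now on, $X$ is a smooth rationally connected projective threefold with $\rho(X)=2$, $f$ is an int-amplified endomorphism of $X$, and $\pi\colon X\to Y$ contracts a $K_X$-negative extremal ray. We replace $f$ by an iterate whenever convenient. In particular, we assume that $f_*$ preserves both extremal rays of $\NE(X)$. It multiplies each by a factor greater than one.
\end{notation}

By the rigidity lemma, $f$ descends along the contraction of either ray to an int-amplified endomorphism of the target. The union of the contracted curves is totally invariant. We write $g$ for the endomorphism of $Y$.

Suppose $\dim Y<3$. Then $\pi$ is flat with irreducible general fibre, so $X'=X\times_{Y,g}Y$ is irreducible. The finite $Y$-morphism $h=(f,\pi)\colon X\to X'$ is therefore surjective, that is,
\begin{equation}\label{eq: fibres}
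f(X_y)=X_{g(y)}\qquad\text{for all }y\in Y.
\end{equation}

Finally, rational connectedness gives $H^i(X,\OO_X)=0$ for $i>0$. Hence $b_1(X)=0$ and $b_2(X)=2$, and the Chern numbers of $X$ satisfy
\begin{equation}\label{eq: chern}
c_1c_2=24,\qquad c_3=6-b_3(X)\le6.
\end{equation}

\section{Contraction to a surface, Proof of Theorem \ref{thm: surface}}

This section deals with type C.

\begin{theorem}\label{thm: surface}
Under Notation \ref{not}, suppose $\dim Y=2$. Then $X$ is the projectivization of a sum of two line bundles on $\PP^2$, hence toric.
\end{theorem}

\begin{lemma}\label{lem: smooth conic}
The discriminant $\Delta$ of $\pi$ is empty.
\end{lemma}

\begin{proof}
A smooth conic cannot map onto a pair of lines, so $g^{-1}(\Delta)\subseteq\Delta$ by \eqref{eq: fibres}. After iteration each component $\Delta_i$ of $\Delta$ is totally invariant, hence a line by Lemma \ref{lem: line}.

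The reduced divisor $P_i=\pi^*\Delta_i$ is prime. Indeed, each of its components has degree zero on a general fibre, hence on all contracted curves, and so contains every fibre that it meets. If $\Delta$ had two components, then $P_1\cap P_2$ would be the fibre over a node. This fibre is a double line, against Corollary \ref{cor: reduced}. If $\Delta$ were a single line, the components of the fibres would form an \'etale double cover of $\PP^1$. This cover is trivial, so $P_1$ would be reducible.
\end{proof}

The splitting that remains to be shown is due to Amerik \cite{Ame03}. We include a direct argument.

\begin{proof}[Proof of Theorem \ref{thm: surface}]
The Brauer group of $\PP^2$ is trivial, so Lemma \ref{lem: smooth conic} gives $X=\PP(\mathcal E)$ with $\mathcal E$ of rank two. A vector bundle on $\PP^2$ which is trivial on all lines through one point is trivial \cite[Chapter I, Theorem 3.2.1]{OSS80}. So either a twist of $\mathcal E$ is trivial and we are done, or each $y\in Y$ lies on a line $L$ such that the ruled surface $X_L$ has a negative section. Assume the latter.

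The morphism $h\colon X\to X'$ has degree $q>1$ on every fibre. Its ramification divisor $R$ restricts on $X_y$ to the ramification divisor of $h|_{X_y}$, so the multiplicities of $R|_{X_y}$ are at most $q-1$. The points at which this bound is attained form a closed subset $T\subseteq\Supp R$. By Lemma \ref{lem: negative} applied to $X_L\to X'_L$, every negative section as above lies in $T$. Hence $T$ contains a prime divisor $S$ dominating $Y$.

Restricting to a general fibre shows that $S$ has coefficient $q-1$ in $R$. By the bound on multiplicities, $S|_{X_y}$ is then reduced for every $y$. So $S\to\PP^2$ is finite \'etale, and thus an isomorphism. This section exhibits $\mathcal E$ as an extension of line bundles, and on $\PP^2$ every such extension splits.
\end{proof}

\section{Contraction to a curve, Proof of Theorem \ref{thm: curve}}

This section deals with type D.

\begin{theorem}\label{thm: curve}
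Under Notation \ref{not}, suppose $\dim Y=1$. Then $X$ is a $\PP^2$-bundle over $\PP^1$, hence toric.
\end{theorem}

\begin{proof}
A del Pezzo surface without $(-1)$-curves is $\PP^2$ or $\PP^1\times\PP^1$. So $\pi$ is a $\PP^2$-bundle by Theorem \ref{thm: Mori} and the two lemmas below. Over $\PP^1$, such a bundle is the projectivization of a sum of line bundles.
\end{proof}

\subsection{Quadric fibres}

\begin{lemma}
The general fibre of $\pi$ is not $\PP^1\times\PP^1$.
\end{lemma}

\begin{proof}
Otherwise every fibre is a smooth quadric or a quadric cone, and some divisor $A$ restricts to the hyperplane class on each fibre. Let $U\cong\mathbb A^1$ be the complement of any point of $Y$, with coordinate $t$. The zero scheme $\Sigma$ of $dt$ on $X_U$ is supported at the vertices of the singular fibres, so it is finite. Wedging with $dt$ therefore gives an exact Koszul complex on $X_U$:
\[
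0\to\OO(A)\to\Omega^1(A)\to\Omega^2(A)\to\Omega^3(A)\to\Omega^3(A)|_\Sigma\to0.
\]
By \eqref{eq: relBott}, the first four sheaves have no higher cohomology on $X_U$. So the last map is surjective on global sections. But $\Omega^3(A)$ has no nonzero section, since it restricts to $\OO(-1,-1)$ on a general fibre. Hence $\Sigma=\emptyset$, and $\pi$ is smooth. The topological Euler number of $X$ is then $2\cdot4=8$, against \eqref{eq: chern}.
\end{proof}

\subsection{Fibres with negative curves}

\begin{lemma}
The general fibre of $\pi$ contains no $(-1)$-curve.
\end{lemma}

\begin{proof}
Suppose it does. All smooth fibres have the same finite number of $(-1)$-curves, and these deform with the fibre. The closure $Q$ of their union is thus a divisor whose components all dominate $Y$. For general $y$, Lemma \ref{lem: negative} shows that $f\colon X_y\to X_{g(y)}$ induces an injection, hence a bijection, on the sets of $(-1)$-curves, and that $f^{-1}(Q)$ and $Q$ agree on $X_y$. So $Q$ is totally invariant. After iteration, so is a component $P$ of $Q$.

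Let $N\subseteq Y$ be the finite set of $y$ for which $P\cap X_y$ is not generically reduced. Take $y\notin N$. By \eqref{eq: fibres}, each generic point of $P\cap X_{g(y)}$ has the form $f(x)$ for a generic point $x$ of $P\cap X_y$. Near $x$, the reduced preimage of $X_{g(y)}$ is $X_y$. So Lemma \ref{lem: trace} embeds the local ring of $P\cap X_{g(y)}$ at $f(x)$ into a field, and $g(y)\notin N$. This proves $g^{-1}(N)\subseteq N$. After iteration every fibre over $N$ is a totally invariant prime divisor, and Corollary \ref{cor: reduced} gives $N=\emptyset$.

It follows that $P$ is regular at the generic points of all its fibres, so the fibres of the normalization $P^\nu\to Y$ are generically reduced as well. In the Stein factorization $P^\nu\to\widetilde Y\to Y\cong\PP^1$, the second map is therefore unramified, hence an isomorphism. So a general fibre of $P^\nu\to Y$ is smooth and connected, and $P|_{X_y}$ is a single $(-1)$-curve. This is impossible: $P$ is effective and horizontal and $\rho(X/Y)=1$, so $P$ is $\pi$-ample.
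\end{proof}

\section{Divisorial contraction, Proof of Theorem \ref{thm: bir}}\label{S: bir}

This section deals with types E1--E5.

\begin{theorem}\label{thm: bir}
Under Notation \ref{not}, suppose $\pi$ is birational. Then $X$ is toric.
\end{theorem}

\begin{proof}
In types E1 and E2 we have $Y\cong\PP^3$ by Theorem \ref{thm: quoted}(1). The centre of the blowup is totally invariant under $g$, so it is a point or, by Lemma \ref{lem: line}, a line. Thus $X$ is toric.

Suppose now that $X$ is not toric. By the above and Theorems \ref{thm: surface} and \ref{thm: curve}, \emph{every} $K_X$-negative extremal contraction of $X$ has type E3, E4 or E5. Let $E$ be the exceptional divisor of $\pi$, and let $\ell\subseteq E$ be a line. In all three types $-K_X|_E=\OO_E(1)$, so
\begin{equation}\label{eq: E}
-K_X\cdot\ell=1,\qquad K_X^2\cdot E\in\{1,2\}.
\end{equation}

\begin{claim}\label{cla: degree}
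We have $(-K_X)^3\ge32$.
\end{claim}

\begin{proof}
Since $T_X=\Omega^2_X(-K_X)$ and $-K_X$ is $\pi$-ample, \eqref{eq: relBott} gives $R^i\pi_*T_X=0$ for $i>0$. A local vector field on $Y$ preserves the ideal of the isolated singular point \cite{Sei67}, so it lifts to the blowup $X$. Hence
\[
\pi_*T_X=T_Y=(\Omega^2_Y\otimes\OO_Y(-K_Y))^{**}.
\]
As $-K_Y$ is ample, Theorem \ref{thm: Bott} for $Y$ yields $H^i(X,T_X)=H^i(Y,T_Y)=0$ for $i>0$. By Riemann--Roch and \eqref{eq: chern},
\[
0\le\chi(X,T_X)=\tfrac12c_1^3-\tfrac{19}{24}c_1c_2+\tfrac12c_3\le\tfrac12(-K_X)^3-16.\qedhere
\]
\end{proof}

Let $R'$ be the other extremal ray of $\NE(X)$. The contraction theorem, applied to the pair $(X,\Theta)$ of Theorem \ref{thm: quoted}(2), provides its contraction $\tau\colon X\to Z$. Since $E$ is effective and $E\cdot\ell<0$, we have $E\cdot R'>0$. A surface in a fibre of $\tau$ would therefore meet $E$ along a curve, whose class would lie in both rays. So the fibres of $\tau$ have dimension at most one. In particular $\tau$ is not of type E3, E4 or E5, and so $K_X\cdot R'\ge0$. Then $\Theta\cdot R'<0$, which shows that $\tau$ is birational.

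\begin{claim}\label{cla: curve}
The ray $R'$ contains a curve $C$ with $1\le E\cdot C\le2$. If $\tau$ contracts a prime divisor $F$, we can also arrange that $-2\le(K_X+F)\cdot C<0$.
\end{claim}

\begin{proof}
Suppose $\tau$ is small, and let $C$ be a contracted curve. After iteration $C$ is totally invariant, and $f|_C$ has degree $q>1$. By Corollary \ref{cor: reduced}, $E$ meets $C$ transversally at smooth points of $C$. These $E\cdot C$ points form a totally invariant set, so $f|_C$ is totally ramified at each of them. The Hurwitz formula on the normalization of $C$ gives $(q-1)(E\cdot C)\le2(q-1)$.

Suppose $\tau$ contracts a prime divisor $F$. Then $\tau(F)$ is a curve, $F\neq E$, and we may assume $F$ is totally invariant. The ramification formula reads
\[
K_X+E+F=f^*(K_X+E+F)+D,
\]
where $D$ is effective and does not contain $F$. Let $\nu\colon F^\nu\to F$ be the normalization, let $\widetilde C$ be a component of a general fibre of $F^\nu\to\tau(F)$, and let $C$ be its birational image in $X$. Then $D\cdot C\ge0$ and $f_*C\equiv qC$ with $q>1$, so
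\[
(K_X+E+F)\cdot C\le0.
\]
On the other hand, $\nu^*(K_X+F)$ is the sum of $K_{F^\nu}$ and the effective conductor divisor. The curve $\widetilde C$ lies in the smooth locus of $F^\nu$ and moves with $\widetilde C^2=0$. Hence
\[
(K_X+F)\cdot C\ge K_{F^\nu}\cdot\widetilde C\ge-2.
\]
Since $E\cdot C>0$, the two inequalities prove the claim.
\end{proof}

\begin{claim}\label{cla: trivial}
We have $K_X\cdot C=0$.
\end{claim}

\begin{proof}
We know that $K_X\cdot C$ is a non-negative integer. In type E5,
\[
K_X\cdot C=K_Y\cdot\pi_*C+\tfrac12E\cdot C<1.
\]
In types E3 and E4 we have $(-K_Y)^3=(-K_X)^3+2>22$, so $|-K_Y|$ defines a finite morphism by Theorem \ref{thm: quoted}(3). Choose $S\in|-K_Y|$ through the point $\pi(E)$ and not containing the curve $\pi(C)$. Then $\pi^*S-E$ is a member of $|-K_X|$ not containing $C$, so $K_X\cdot C\le0$.
\end{proof}

\begin{claim}\label{cla: Cramer}
For any prime divisor $F\ne E$, we have $-K_X\equiv\alpha E+\beta F$ for unique $\alpha,\beta$. They satisfy $|\alpha|\le|F\cdot C|$ and $|\beta|\le2$.
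\end{claim}

\begin{proof}
Since $\pi$ contracts $E$ but not $F$, their classes form a basis of $\N^1(X)$. So $\delta=(E\cdot C)(F\cdot\ell)-(E\cdot\ell)(F\cdot C)$ is a nonzero integer. Solving the equations $-K_X\cdot\ell=1$ and $K_X\cdot C=0$ gives $\alpha=-(F\cdot C)/\delta$ and $\beta=(E\cdot C)/\delta$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{thm: bir}.}
By Claim \ref{cla: trivial}, $K_X=\tau^*K_Z$. Suppose first that $\tau$ contracts a prime divisor $F$. Then $K_X^2\cdot F=0$, and $|F\cdot C|\le2$ by Claim \ref{cla: curve}. Claim \ref{cla: Cramer} and \eqref{eq: E} give
\[
(-K_X)^3=\alpha\,K_X^2\cdot E\le4,
\]
against Claim \ref{cla: degree}.

So $\tau$ is small. Let $\tau^+\colon X^+\to Z$ be its flop, and $E^+$ the strict transform of $E$. By Theorem \ref{thm: quoted}(4), $X^+$ is a smooth rationally connected projective threefold of Picard number two. It is not toric. Otherwise $X$ would be the Proj of the section ring of a torus-invariant divisor on $X^+$, hence toric.

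Moreover $f$ induces an endomorphism of $X^+$, by the following standard argument (cf.~\cite[Lemma 6.6]{MZ18}). Let $u\colon W\to X^+$ be the normalization of $X^+$ in the field extension $f^*\colon\mathbb C(X)\hookrightarrow\mathbb C(X)$. The Stein factorization of $\tau^+\circ u$ consists of a birational morphism $\sigma\colon W\to Z$ followed by the endomorphism of $Z$ induced by $f$. Since $u$ is finite, $\sigma$ is small and $-u^*E^+$ is $\sigma$-ample. Since $E$ is totally invariant, $u^*E^+$ is a positive multiple of the strict transform of $E$. By the uniqueness of the flop, $W=X^+$. The endomorphism $u$ has the same eigenvalues on $\N^1(X^+)=\N^1(X)$ as $f$, so it is int-amplified.

Everything proved for $X$ therefore holds for $X^+$. Let $F^+$ be the exceptional divisor of its $K_{X^+}$-negative contraction, and $F$ the strict transform of $F^+$ on $X$. On the curves contracted by $\tau^+$, the divisor $F^+$ is positive and $E^+$ is negative. So $F\ne E$, and we may write
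\[
-K_X\equiv\alpha E+\beta F,\qquad -K_{X^+}\equiv\beta F^++\alpha E^+.
\]
Claim \ref{cla: Cramer} gives $|\beta|\le2$ when applied to $X$, and $|\alpha|\le2$ when applied to $X^+$. By \eqref{eq: E} for $X^+$, we have $K_X^2\cdot F=K_Z^2\cdot\tau_*F=K_{X^+}^2\cdot F^+\in\{1,2\}$. Hence
\[
(-K_X)^3=\alpha\,K_X^2\cdot E+\beta\,K_X^2\cdot F\le8,
\]
which again contradicts Claim \ref{cla: degree}.
\end{proof}

\end{document}
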